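\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\h}{\mathfrak{h}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{algo}[thm]{Algorithm}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

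\title{Detecting Ceresa classes by the shadows of all correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Intersecting the modified diagonal cycle of a curve with a correspondence on one of its reductions gives a point of the reduced Jacobian, called a shadow. Ellenberg, Logan and Srinivasan asked whether all shadows can have bounded order when the Ceresa class has infinite order. We show that they cannot if the Jacobian has no extra endomorphisms, if it has complex multiplication, and in several mixed cases. No assumption on the Galois image is needed. When the class is torsion, and either the Galois image is open in $\GSp$ or the Jacobian has complex multiplication, we show that shadows determine its exact order. The question remains open for general curves.
\end{abstract}

\maketitle

\section{Introduction}

A curve $X$ and its negative are homologous inside the Jacobian $J$ of $X$. Their difference is the Ceresa cycle, which is not algebraically trivial when $X$ is very general of genus at least $3$ \cite{Ceresa}. With a canonical base point, it is torsion exactly when the modified diagonal cycle of Gross and Schoen on $X^3$ is torsion \cite{GS,Zhang}.

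For an individual curve over a number field, torsion is hard to decide. There are nonhyperelliptic curves whose cycle is torsion for reasons connected with their automorphisms \cite{QZ,LS}. Deng \cite{Deng} has found a two-parameter family of plane quartics with generic Hodge group on which the Ceresa normal function is torsion. In the other direction, Shnidman and Sweeting \cite{SS} obtain lower bounds for the order of the cycle from primes of bad reduction.

The method we study uses primes of good reduction. It originates with Bloch \cite{Bloch} and Buhler, Schoen and Top \cite{BST}, and was made systematic by Ellenberg, Logan and Srinivasan \cite{ELS}. A correspondence on a reduction of $X$ turns the modified diagonal into a point on the reduction of $J$, its \emph{shadow}. If the \'etale class of the cycle is torsion, then the prime-to-$p$ parts of the orders of all shadows divide a computable integer. One shadow of the wrong order therefore certifies that the class has infinite order.

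It is proved in \cite[Theorem 3.7]{ELS} that the graph of Frobenius eventually supplies such a certificate for a non-torsion $\ell$-adic class, if $\ell>3$ and the Galois image is open in $\GSp_{2g}(\Z_\ell)$. For the Fermat quartic it never does. That paper then raises two problems. Can the shadows of \emph{all} correspondences on \emph{all} good reductions have bounded order while the class has infinite order \cite[Question 3.15]{ELS}? And when the class is torsion, can its order be found from such computations \cite[final remark of \S5]{ELS}?

Our main result, Theorem~\ref{T:main}, answers the first problem in the negative, for every $\ell$, in each of the following cases:
\begin{itemize}
\item the centre of $\End(J_{\Qbar})\otimes\Q$ is $\Q$, $\Q\times\Q$ or a real quadratic field;
\item $J$ has complex multiplication;
\item $J_{\Qbar}$ is isogenous to $A\times B$, where the centre of $\End(A)\otimes\Q$ is $\Q$ and $B$ has complex multiplication.
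\end{itemize}
Theorem~\ref{T:order} answers the second problem when the Galois image is open in $\GSp_{2g}$, and when $J$ has complex multiplication. In the latter case, over a totally imaginary field, two suitable primes give the exact order.

The proofs use two kinds of primes. If the Frobenius endomorphism $\pi$ is congruent to $1$ modulo $\ell^n$, then $(\pi-1)/\ell^n$ is again an endomorphism, and it approximates an element of the Lie algebra of the Galois image. Such divided endomorphisms are familiar from the study of division fields of elliptic curves \cite{DT}. If Frobenius is close to complex conjugation, then the factors of $J$ with complex multiplication become supersingular and acquire many new endomorphisms. Our choice of these primes follows Kolyvagin's choice of auxiliary primes for Heegner points \cite[\S9]{Gross}. The Kummer theory used in both cases is standard \cite{Ribet}.

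These results fall short of a full answer. We do not settle the question of \cite{ELS} for every curve, and we do not give a procedure that certifies that a class is torsion. In \S\ref{S:quartics} we show where the method stops: there is a plane quartic over $\Q$ whose class has infinite order, but all of whose shadows are killed by $4$ at a set of primes of density one.

\section*{Notation}
Fix $\Qbar\subset\C$, and let $c\in G_\Q$ be complex conjugation. Throughout, $K\subset\Qbar$ is a number field, $X$ is a smooth projective geometrically integral curve of genus $g\ge2$ over $K$, and $J$ is its Jacobian. For a prime $\ell$, put $T=T_\ell J$ and $V=T\otimes\Q_\ell$, and let $\rho\colon G_K\to\GL(T)$ be the Galois action. For an abelian variety $A$ we write $\End^0(A)=\End(A_{\Qbar})\otimes\Q$ and $V_A=T_\ell A\otimes\Q_\ell$. We call $A$ \emph{CM} if all simple factors of $A_{\Qbar}$ have complex multiplication. A \emph{good prime} is a prime of good reduction for $X$.

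\section{Preliminaries}

For $b\in X(\Qbar)$, let $\Delta_b$ be the modified diagonal cycle on $X^3$ based at $b$ \cite{GS}. It is homologically trivial and invariant under permutations of the factors. Its pushforward under each projection $X^3\to X^2$ is zero.

\begin{defin}
Fix a $K$-rational divisor $D=\sum a_ib_i$ on $X$, and put $\Delta_D=\sum a_i\Delta_{b_i}$. Let $\p$ be a good prime, and let $Z\in\CH^1(X_{\F_\p}\times X_{\F_\p})$. The \emph{shadow} of $Z$ is
\[
\Sh(Z)=(\pi_3)_*\bigl(\Delta_D\cdot(Z\times X)\bigr)\in J(\F_\p),
\]
where $\Delta_D$ has been reduced modulo $\p$.
\end{defin}

For $\deg D=1$ this is \cite[Definition 2.2]{ELS}. Allowing any degree lets us take $D$ to be a canonical divisor without extending $K$. Shadows are computed by the formula of \cite[Lemma 2.5]{ELS}, extended linearly in the base point.

The shadow depends only on the endomorphism $f_Z$ of $J_{\F_\p}$ induced by $Z$. Indeed, if $f_Z=0$, then $Z$ is a sum of classes pulled back from the two factors, and its shadow vanishes by the projection formula. Every endomorphism of $J_{\F_\p}$ is induced by a correspondence, since a curve over a finite field has a divisor of degree $1$.

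\subsection{Shadows in Galois cohomology}

The $\ell$-adic Abel--Jacobi image of $\Delta_D$ lies in a single K\"unneth component \cite[Corollary 2.6]{GS}. We write it as
\[
\nu_\ell\in H^1(G_K,M),\qquad M=H^1(X_{\Qbar},\Z_\ell)^{\otimes3}(2)=T^{\otimes3}(-1),
\]
and we put $\nu=(\nu_\ell)_\ell$. Contraction in the first two factors gives a $G_K$-equivariant isomorphism
\[
M\cong\Hom(\End(T),T).
\]
Up to sign, $t_1\otimes t_2\otimes t_3$ sends $f$ to $\langle ft_1,t_2\rangle t_3$, where $\langle\ ,\ \rangle$ is the Weil pairing. Fix a continuous cocycle $z\colon G_K\to M$ representing $\nu_\ell$.

\begin{prop}\label{P:formula}
Let $\p\nmid\ell$ be a good prime, and let $\sigma\in G_K$ be a Frobenius element at $\p$.
\begin{enumerate}
\item The class $\nu_\ell$ is unramified at $\p$. The Kummer isomorphism $J(\F_\p)\otimes\Z_\ell\cong T/(\sigma-1)T$ sends $\Sh(Z)$ to the class of $z(\sigma)(f_Z)$.
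\item The endomorphisms $f_Z$ span, over $\Z_\ell$, the commutant of $\rho(\sigma)$ in $\End(T)$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is the compatibility of the Abel--Jacobi map with correspondences and with specialization; see \cite[Proposition 1.9]{BST} and \cite[Propositions 2.10 and 2.11]{ELS}. Here $H^1(\F_\p,T)$ is identified with $T/(\sigma-1)T$ by evaluating cocycles at $\sigma$. Part (2) is Tate's theorem \cite{Tate}.
\end{proof}

\subsection{Kummer theory}

\begin{notation}
Let $\widetilde J$ be the Weil restriction of $J$ to $\Q$, and let $L=\Q(\widetilde J[\ell^\infty])$. The field $L$ is Galois over $\Q$ and contains $K(J[\ell^\infty])$. Let $\h$ be the Lie algebra of $\Gal(L/\Q)$. It acts on $V$, which is a direct summand of $V_{\widetilde J}$.

The restriction of $z$ to $G_L$ is a homomorphism, and
\begin{equation}\label{E:equiv}
z(\gamma\tau\gamma^{-1})=\gamma z(\tau)\qquad(\gamma\in G_K,\ \tau\in G_L).
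\end{equation}
Let $U\subset M\otimes\Q_\ell$ be the $\Q_\ell$-span of $z(G_L)$. It is stable under $G_K$, hence under $\h$.
\end{notation}

We use three known facts about an abelian variety $A$ over a number field.
\begin{enumerate}
\item[(F)] The Lie algebra of the Galois image acts semisimply on $V_A$, with commutant $\End^0(A)\otimes\Q_\ell$ \cite{Faltings}.
\item[(B)] The Galois image contains an open subgroup of the scalars $\Z_\ell^\times$ \cite{Bogomolov}.
\item[(CM)] If $A$ is CM, then its Hodge group $\Hg(A)$ is a torus, and an open subgroup of the Galois image is open in the group of $\Q_\ell$-points of $\mathbb{G}_m\cdot\Hg(A)$ \cite{Pohlmann,Yu}.
\end{enumerate}
Recall that $\Hg(A)$ is the smallest $\Q$-subgroup of $\GL(H_1(A(\C),\Q))$ whose real points contain the circle defining the complex structure.

\begin{lem}\label{L:kummer}
The space $U$ consists of alternating tensors in $V^{\otimes3}(-1)$. If $U=0$, then $\nu_\ell$ is torsion.
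\end{lem}

\begin{proof}
Permutations of the factors of $X^3$ fix $\nu_\ell$, so they change $z$ by coboundaries. Coboundaries vanish on $G_L$. Since $H^1$ has odd degree, a permutation of the factors acts on $M$ as its sign times the usual permutation of tensors. This gives the first claim.

If $U=0$, then $z$ is a cocycle on $\Gal(L/K)$. By (B), this group contains an element acting on $V_{\widetilde J}$ as a scalar $\lambda\ne1$. That element is central and acts on $M$ as $\lambda$. By Sah's lemma, $\lambda-1$ kills $H^1(\Gal(L/K),M)$.
\end{proof}

\section{Certifying that the class has infinite order}

\subsection{An algorithm}

The argument of \cite[Proposition 3.1]{ELS}, applied at two good primes of different residue characteristics, computes an integer $N\ge1$ that kills the torsion subgroup of $H^1(G_K,M)$ for every $\ell$. In particular, $\nu$ has infinite order if and only if some $\nu_\ell$ does.

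\begin{algo}\label{A:all}\hfill
\begin{enumerate}
\item Compute $N$.
\item Enumerate the pairs $(\p,Z)$, where $\p$ is a good prime and $Z$ is a correspondence on $X_{\F_\p}$.
\item For each pair, compute the prime-to-$p$ part of the order of $\Sh(Z)$, where $p$ is the residue characteristic of $\p$. If it does not divide $N$, stop and report that $\nu$ has infinite order.
\end{enumerate}
\end{algo}

By Proposition~\ref{P:formula}, the report is correct whenever the algorithm stops.

\subsection{Chebotarev}

We now determine when it must stop. Consider the following condition.
\begin{enumerate}
\item[$(*)$] Either the centre of $\End^0(J)$ is $\Q\times\Q$ or a real quadratic field, or $J_{\Qbar}$ is isogenous to $A\times B$, where $B$ is zero or CM, and $A$ is zero or $\End^0(A)$ has centre $\Q$.
\end{enumerate}

\begin{defin}
The shadows of $X$ are \emph{$\ell$-bounded} if there are an integer $m$ and a set $S$ of rational primes of density zero with the following property: for every good prime $\p$ not above $S$, the $\ell$-primary part of every shadow at $\p$ is killed by $\ell^m$.
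\end{defin}

\begin{thm}\label{T:main}
Suppose that $J$ satisfies $(*)$, and let $\ell$ be any prime. If the shadows of $X$ are $\ell$-bounded, then $\nu_\ell$ is torsion. Consequently, Algorithm~\ref{A:all} stops if and only if $\nu$ has infinite order.
\end{thm}

The proof has three steps. Lemma~\ref{L:limit} turns a bound on shadows into linear equations on $U$. Primes whose Frobenius is close to the identity then show that $U$ kills every endomorphism of $V$ commuting with the centre of $\End^0(J)$ (Proposition~\ref{P:identity}). Primes whose Frobenius is close to $c$ show that $U$ kills $\End(V_B)$ (Proposition~\ref{P:conj}). Since $U$ consists of alternating tensors, these equations force $U=0$.

For the rest of this section, assume that the shadows are $\ell$-bounded. Enlarge $S$ to contain $\ell$ and the primes below those of bad reduction. All Frobenius elements will be taken at primes not above $S$. By the Chebotarev density theorem, these are dense in $G_K$, and likewise in $G_\Q$.

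\begin{lem}\label{L:limit}
Let $\sigma_n\in G_K$ be Frobenius elements, and let $f_n\in\End(V)$ commute with $\rho(\sigma_n)$. Suppose that
\[
\rho(\sigma_n)\to s,\qquad z(\sigma_n)\to y,\qquad f_n\to f.
\]
Then $\phi(y(f))=0$ for every $\phi\in V^\vee$ with $\phi\circ s=\phi$.
\end{lem}

\begin{proof}
After multiplying by a fixed power of $\ell$, we may assume that every $f_n$ lies in $\End(T)$. By Proposition~\ref{P:formula}(2), $f_n$ is a $\Z_\ell$-linear combination of endomorphisms induced by correspondences. By part (1) of that proposition,
\[
\ell^m z(\sigma_n)(f_n)\in(\sigma_n-1)T.
\]
Apply $\phi$. The linear forms $\phi\circ(\rho(\sigma_n)-1)$ tend to zero uniformly on $T$, so $\ell^m\phi(y(f))=0$.
\end{proof}

The next statement holds for every curve, whether or not it satisfies $(*)$.

\begin{prop}\label{P:identity}
If $f\in\End(V)$ commutes with the centre of $\End^0(J)$, then $u(f)=0$ for all $u\in U$.
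\end{prop}

\begin{proof}
Let $\Gamma\subset G_K$ be the open subgroup acting trivially on $J[\ell^2]$ and on $\End^0(J)$. It contains $G_L$. Fix $\tau\in G_L$ and $\gamma\in\Gamma$, and put $Y=\log\rho(\gamma)$. Choose Frobenius elements $\sigma_n\in\Gamma$ with
\[
\rho(\sigma_n)\equiv\rho(\tau\gamma^{\ell^n}),\qquad
z(\sigma_n)\equiv z(\tau\gamma^{\ell^n})\pmod{\ell^{2n}}.
\]
Since $\gamma$ acts trivially on $M/\ell M$, the element
\[
z(\gamma^{\ell^n})=(1+\gamma+\dots+\gamma^{\ell^n-1})z(\gamma)
\]
tends to zero. Hence
\[
\rho(\sigma_n)\to1,\qquad z(\sigma_n)\to z(\tau),\qquad
\frac{\rho(\sigma_n)-1}{\ell^n}\to Y.
\]
For $e\in\End^0(J)$ and $j\ge0$, apply Lemma~\ref{L:limit} with $f_n=\ell^{-nj}(\rho(\sigma_n)-1)^je$. Since $s=1$, every $\phi$ is allowed, and we obtain
\[
z(\tau)(Y^je)=0.
\]

As $\gamma$ varies, $Y$ fills a neighbourhood of $0$ in the image of $\h$ in $\End(V)$. The last identity is polynomial in $Y$, so it holds on all of that image. By polarization and the Poincar\'e--Birkhoff--Witt theorem, the powers $Y^j$ span the associative algebra $R\subset\End(V)$ generated by $\h$. Thus $U$ kills the span of $RR'$, where $R'=\End^0(J)\otimes\Q_\ell$.

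By (F), the algebras $R$ and $R'$ are semisimple, and each is the commutant of the other. Over $\Qbar_\ell$ we can therefore write
\[
V=\bigoplus_i W_i\otimes W_i',\qquad R=\prod_i\End(W_i),\qquad R'=\prod_i\End(W_i').
\]
The span of $RR'$ is $\prod_i\End(W_i\otimes W_i')$, which is the commutant of the centre of $R'$.
\end{proof}

\subsection{Supersingular primes}

In this subsection, suppose that $J_{\Qbar}$ is isogenous to $A\times B$ as in the second alternative of $(*)$, with $B\ne0$. Take $B\subset J$ to be the sum of the simple CM abelian subvarieties, and $A\subset J$ to be the sum of the other simple abelian subvarieties. Both are defined over $K$, and $V=V_A\oplus V_B$ is an orthogonal decomposition. We regard
\[
E=\End(V_B)
\]
as a subspace of $\End(V)$ by extending endomorphisms by zero on $V_A$.

\begin{lem}\label{L:torus}\hfill
\begin{enumerate}
\item If the image of $\sigma\in G_\Q$ in $\Gal(L/\Q)$ is close enough to $c$, then $\sigma^2$ acts on $V_B$ as a scalar.
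\item The derived algebra $[\h,\h]$ acts trivially on $V_B$. The image of $\h$ in $\End(V_A)$ is spanned by the image of $[\h,\h]$ and the scalars.
\item There is an element $H\in\h$ such that $cHc=-H$, $H$ acts as zero on $V_A$, $H$ acts invertibly on $V_B$ and on $V_B^{\otimes3}$, and
\[
E=(\End^0(B)\otimes\Q_\ell)\oplus[H,E].
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\widetilde A$ and $\widetilde B$ be the Weil restrictions of $A$ and $B$ to $\Q$. The action of $c$ on $V_{\widetilde B}$ comes from an involution of $H_1(\widetilde B(\C),\Q)$ that reverses the complex structure. The elements $h$ of the torus $\Hg(\widetilde B)$ with $chc=h^{-1}$ form a $\Q$-subgroup containing the Hodge circle. So $c$ inverts all of $\Hg(\widetilde B)$.

If $\sigma$ is close to $c$, then by (CM) it acts on $V_{\widetilde B}\otimes\Qbar_\ell$ as $\lambda hc$, with $\lambda$ a scalar and $h\in\Hg(\widetilde B)(\Qbar_\ell)$. Its square is $\lambda^2$. This proves (1).

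By (F) and (B), the algebra $\h$ is reductive and contains the scalars. Hence
\[
\h=\Q_\ell\oplus\mathfrak z\oplus[\h,\h],
\]
where $\mathfrak z$ consists of the central elements that are skew for the polarization. By (F), an element of $\mathfrak z$ acts on $V_{\widetilde A}$ through the centre of $\End^0(\widetilde A)\otimes\Q_\ell$. It is therefore a scalar on each isotypic factor of $\widetilde A_{\Qbar}$, and being skew it is zero there. By (CM), $[\h,\h]$ acts trivially on $V_{\widetilde B}$. This proves (2).

It also follows that $\mathfrak z$ maps isomorphically onto $\Lie\Hg(\widetilde B)\otimes\Q_\ell$. In particular, $c$ acts on $\mathfrak z$ as $-1$. Invertibility on $V_B$ and on $V_B^{\otimes3}$ are Zariski open conditions on $\Lie\Hg(\widetilde B)$. They are nonempty, because the generator of the Hodge circle has eigenvalues $\pm i$ and $\pm3i$ on the corresponding real vector spaces. Choose $H\in\mathfrak z$ satisfying these conditions and separating the distinct weights of the torus on $V_B$. Then $H$ is semisimple, and its commutant in $E$ is $\End^0(B)\otimes\Q_\ell$. This proves (3).
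\end{proof}

Since $H$ is skew, both $\Hom(E,V_B)$ and $E\otimes V_B^\vee$ are isomorphic to $V_B^{\otimes3}$ as $H$-modules. So $H$ acts invertibly on them as well.

\begin{prop}\label{P:conj}
We have $u(f)=0$ for all $u\in U$ and $f\in E$.
\end{prop}

\begin{proof}
By Proposition~\ref{P:identity}, $U$ kills $\End^0(B)\otimes\Q_\ell$. It remains to show that $U$ kills $P=[H,E]$.

For $\tau\in G_L$, choose Frobenius elements $\sigma_n\in G_\Q$ converging to $\tau c$. By Lemma~\ref{L:torus}(1), we may assume that every $\sigma_n^2$ is a scalar on $V_B$. There are two cases.

\smallskip
\emph{Case 1: $c\notin G_K$.} For large $n$ we have $\sigma_n\notin G_K$ and $\sigma_n^2\in G_K$. Thus $\sigma_n^2$ is a Frobenius element of $K$, at a prime of residue degree $2$. It commutes with every $f\in E$, and it converges to $\tau\cdot c\tau c\in G_L$. Write $z_B(\tau)\in\Hom(E,V)$ for the restriction of $z(\tau)$ to $E$. Lemma~\ref{L:limit} gives
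\begin{equation}\label{E:odd}
z_B(c\tau c)=-z_B(\tau)\qquad(\tau\in G_L).
\end{equation}
Suppose that $\gamma$ and $c\gamma c$ both lie in $G_K$. By \eqref{E:equiv} and \eqref{E:odd},
\[
\gamma z_B(\tau)=z_B(\gamma\tau\gamma^{-1})
=-z_B(c\gamma\tau\gamma^{-1}c)
=-(c\gamma c)z_B(c\tau c)
=(c\gamma c)z_B(\tau).
\]
Passing to the Lie algebra, $H$ and $cHc=-H$ act in the same way on $z_B(\tau)$. Hence $Hz_B(\tau)=0$.

The component of $z_B(\tau)$ in $\Hom(E,V_B)$ vanishes, because $H$ is invertible there. Its component in $\Hom(E,V_A)$ kills $[H,E]$, because $H$ is zero on $V_A$. So $z(\tau)$ kills $P$.

\smallskip
\emph{Case 2: $c\in G_K$.} For large $n$, the element $\sigma_n$ is a Frobenius element of $K$. Superscripts $\pm$ will denote eigenspaces of $c$. For $f\in E^+$, put
\[
f_n=\tfrac12(f+\sigma_nf\sigma_n^{-1}).
\]
This commutes with $\sigma_n$, since $\sigma_n^2$ is a scalar on $V_B$, and it converges to $f$. By Lemma~\ref{L:limit},
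\[
\phi\bigl((z(\tau)+z(c))(f)\bigr)=0\qquad\text{for all }\phi\in(V^\vee)^+.
\]
Subtract the same identity for $\tau=1$. If $\mathcal N\subset E\otimes V^\vee$ denotes the annihilator of $U$, we obtain
\begin{equation}\label{E:plus}
E^+\otimes(V^\vee)^+\subset\mathcal N.
\end{equation}
The space $\mathcal N$ is stable under $\h$, and $H$ interchanges the two eigenspaces of $c$ in every representation. We must show that $P\otimes V^\vee\subset\mathcal N$.

First consider $V_B^\vee$. For $f\in E^+$ and $\phi\in(V_B^\vee)^+$, equation \eqref{E:plus} gives
\[
2\,Hf\otimes H\phi=H^2(f\otimes\phi)-H^2f\otimes\phi-f\otimes H^2\phi\in\mathcal N,
\]
where $Hf=[H,f]$. These tensors span $P^-\otimes(V_B^\vee)^-$. Together with \eqref{E:plus}, this shows that $\mathcal N$ contains $(P\otimes V_B^\vee)^+$. Applying the invertible operator $H$, we see that it also contains $(P\otimes V_B^\vee)^-$.

Now consider $V_A^\vee$, assuming $A\ne0$. By Lemma~\ref{L:torus}(2), the space
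\[
\{\phi\in V_A^\vee: E^+\otimes\phi\subset\mathcal N\}
\]
is stable under $\h$. It contains $(V_A^\vee)^+$. Its annihilator $W\subset V_A$ is therefore an $\h$-submodule on which $c=-1$.

Suppose that $W\ne0$. The algebra generated by $\h$ in $\End(V_A)$ is simple, by (F) and the assumption on the centre of $\End^0(A)$. So it acts faithfully on $W$. For $Y\in\h$, the element $cYc-Y\in\h$ kills $W$, and hence kills $V_A$. By (F) again, $c$ acts on $V_A$ through $\End^0(A)\otimes\Q_\ell$. But $c$ preserves $H_1(A(\C),\Q)$, so it acts through $\End^0(A)$. This is impossible, since $c$ reverses the complex structure.

Thus $W=0$, and $E^+\otimes V_A^\vee\subset\mathcal N$. Applying $H$ gives $P^-\otimes V_A^\vee\subset\mathcal N$. Since $P^+\subset E^+$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We claim that there is an orthogonal decomposition $V\otimes\Qbar_\ell=V_1\oplus V_2$ such that $U$ kills $\End(V_1)$ and $\End(V_2)$.

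In the first alternative of $(*)$, take the two eigenspaces of the centre of $\End^0(J)$. They are orthogonal because the Rosati involution is trivial on a totally real centre. The claim then follows from Proposition~\ref{P:identity}. In the second alternative, take $V_A$ and $V_B$, one of which may be zero. Proposition~\ref{P:identity} applies to $\End(V_A)$, and Proposition~\ref{P:conj} applies to $\End(V_B)$.

The claim says that each $u\in U$ has zero component in $V_i\otimes V_i\otimes V_j$ for all $i,j$. Among any three indices in $\{1,2\}$, two are equal. Since $u$ is alternating, all of its components vanish. By Lemma~\ref{L:kummer}, $\nu_\ell$ is torsion.

If Algorithm~\ref{A:all} never stops, then the shadows are $\ell$-bounded for every $\ell$. So every $\nu_\ell$ is torsion, and $N\nu=0$.
\end{proof}

\begin{rem}
In genus $3$, the classification of endomorphism algebras shows that $(*)$ fails in exactly three situations:
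\begin{itemize}
\item $J_{\Qbar}$ is simple, and $\End^0(J)$ is a totally real cubic field or an imaginary quadratic field;
\item $J_{\Qbar}$ has a simple two-dimensional factor whose endomorphism algebra is a real quadratic field;
\item $J_{\Qbar}$ is isogenous to a product of three pairwise non-isogenous elliptic curves, at least two of which are not CM.
\end{itemize}
\end{rem}

\section{The order of a torsion class}

The lower and upper bounds tabulated at the end of \cite{ELS} are usually far apart. In two important cases, the lower bound becomes exact once all correspondences are used.

\begin{thm}\label{T:order}
Suppose that $\nu$ has finite order $n$.
\begin{enumerate}
\item Suppose that $\rho(G_K)$ is open in $\GSp(T_\ell J)$. Then the $\ell$-part of $n$ is the largest power of $\ell$ dividing the order of a shadow at a good prime not above $\ell$.
\item Suppose that $J$ is CM and $K$ is totally imaginary. Then there are infinitely many good primes $\p$ at which the Frobenius endomorphism of $J$ is an integer. At each of them, the group of shadows has the same prime-to-$p$ exponent as $\Z/n\Z$, where $p$ is the residue characteristic of $\p$.
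\end{enumerate}
\end{thm}

We first describe the shadows of a torsion class. The representation $M\otimes\Q_\ell$ has weight $-1$, so it has no invariants. Hence the torsion subgroup of $H^1(G_K,M)$ is identified with $H^0(G_K,M\otimes\Q_\ell/\Z_\ell)$. The class $\nu_\ell$ thus corresponds to a homomorphism
\[
w\colon\End(T)\to V/T
\]
of the same order. In particular, $n$ does not change under finite extension of $K$. So the assumption on $K$ in part (2) can always be arranged.

\begin{lem}\label{L:torsion}
At a good prime not above $\ell$, the $\ell$-primary part of $\Sh(Z)$ has the same order as $w(f_Z)$.
\end{lem}

\begin{proof}
Lift $w$ to $\tilde w\in M\otimes\Q_\ell$, and take $z(\sigma)=(\sigma-1)\tilde w$. If $\sigma$ is a Frobenius element at the given prime, then it commutes with $f_Z$. Therefore
\[
z(\sigma)(f_Z)=(\sigma-1)\bigl(\tilde w(f_Z)\bigr).
\]
The map $\sigma-1$ is invertible on $V$, so it induces an isomorphism $(V/T)^\sigma\to T/(\sigma-1)T$. Now apply Proposition~\ref{P:formula}(1).
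\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:order}]
(1) Let $\Lambda\subset\End(T)$ be the $\Z_\ell$-span of the commutants of all Frobenius elements at good primes not above $\ell$. By Proposition~\ref{P:formula}(2) and Lemma~\ref{L:torsion}, it suffices to prove that $\Lambda=\End(T)$.

Identify $\Z_\ell(1)$ with $\Z_\ell$. Let $v,v'\in T$ satisfy $\langle v',v\rangle=1$, and extend them to a symplectic basis. Since $\rho(G_K)$ is open, it contains an element that is diagonal in this basis and has distinct eigenvalues. Approximate this element by Frobenius elements. By Hensel's lemma, their eigenprojectors are eventually defined over $\Q_\ell$ and converge to the coordinate projectors. In particular, they eventually lie in $\End(T)$, and hence in $\Lambda$.

Since $\Lambda$ is closed, it contains the projector $t\mapsto\langle v',t\rangle v$. For a fixed primitive $v'$, the vectors $v$ with $\langle v',v\rangle=1$ span $T$. The primitive vectors $v'$ also span $T$. So these projectors span $\End(T)$.

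(2) Here $c\notin G_K$. Choose any $\ell$, and take a Frobenius element $\sigma\in G_\Q$ close to $c$. Then $\sigma^2$ is a Frobenius element of $K$, at a prime $\p$. By Lemma~\ref{L:torus}(1), it is a scalar on $V$; that lemma did not use any bound on shadows. So the Frobenius endomorphism of $J_{\F_\p}$ is an integer. The Chebotarev density theorem gives infinitely many such primes.

At any such prime, Proposition~\ref{P:formula}(2) shows that the $f_Z$ span $\End(T_{\ell'}J)$ for every $\ell'\ne p$. The result follows from Lemma~\ref{L:torsion}.
\end{proof}

\section{Shadows of semidiagonal quartics}\label{S:quartics}

Two examples show that the supersingular primes are needed in Theorem~\ref{T:main}, and that condition $(*)$ cannot be dropped from its first assertion. Both use a version, for arbitrary correspondences, of the symmetry argument in \cite[\S4.1]{ELS}.

\begin{lem}\label{L:symmetry}
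Let $\Gamma$ be a finite group of automorphisms of $X_{\F_\p}$ preserving $D$. Suppose that $\epsilon\in\Z[\Gamma]$ acts on $J_{\F_\p}$ as an integer $k$, and acts as zero on $\End(J_{\F_\p})$, where $\Gamma$ acts by conjugation. Then $k$ kills every shadow at $\p$.
\end{lem}

\begin{proof}
The map $f_Z\mapsto\Sh(Z)$ is a homomorphism of $\Gamma$-modules from $\End(J_{\F_\p})$ to $J(\F_\p)$.
\end{proof}

In both examples $K=\Q$, and $D$ is a line section of a plane quartic. The class of $\Delta_D$ depends only on the linear equivalence class of $D$ \cite[Proposition 3.6]{GS}. So, over an extension of $\Q$, the class $\nu$ is four times the class attached to a canonical base point in \cite{ELS}.

\begin{example}
Let $X$ be the Fermat quartic $x^4+y^4+z^4=0$, and let $D$ be cut out by $z=0$. Its class has infinite order, by the proof of \cite[Corollary 4.6]{ELS}. Its Jacobian is geometrically isogenous to the cube of an elliptic curve with complex multiplication by $\Z[i]$.

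Let $p\equiv1\pmod4$. The reduction of that elliptic curve is ordinary, so every endomorphism of $J_{\F_p}$ comes from $\End^0(J)$. Take $\Gamma=\mu_4^3/\mu_4$, acting by scaling the coordinates. Its characters on holomorphic differentials are the three permutations of $(1,1,2)\in(\Z/4)^3$. Every character of $\Gamma$ on $\End^0(J)\otimes\C$ is a difference of two of these, so it has a zero coordinate. None of the six characters on $H^1(X(\C),\C)$ has a zero coordinate.

Apply Lemma~\ref{L:symmetry} with $\epsilon$ equal to $16$ times the idempotent of those six characters. Every shadow at every prime $p\equiv1\pmod4$ is killed by $16$. By Theorem~\ref{T:main}, the shadows at the primes $p\equiv3\pmod4$ have unbounded order.
\end{example}

\begin{example}
Let $X$ be the quartic
\[
x^4+x^2y^2-y^4-x^2yz+x^2z^2-y^2z^2-z^4=0,
\]
and let $D$ be cut out by $x=0$. Let $\Gamma\cong(\Z/2)^2$ be generated by $(x:y:z)\mapsto(-x:y:z)$ and $(x:y:z)\mapsto(x:-z:-y)$. The Jacobian is isogenous over $\Q$ to a product of three elliptic curves, on which $\Gamma$ acts by its three nontrivial characters.

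By the computation in \cite[Example 4.19]{ELS}, the class $\nu$ has infinite order, and the three $j$-invariants are
\[
38272753/4368,\qquad 55296/7,\qquad 256000/117.
\]
Their denominators have different nonempty sets of prime factors. So the three elliptic curves are not CM, and no two are geometrically isogenous. By \cite{Serre} and \cite{Faltings}, their reductions are pairwise non-isogenous at a set of primes of density one.

At such a prime, every endomorphism of $J_{\F_p}$ commutes with $\Gamma$. Lemma~\ref{L:symmetry} applies with $\epsilon=4-\sum_{\gamma\in\Gamma}\gamma$, and shows that every shadow is killed by $4$. Thus the shadows of $X$ are $\ell$-bounded for every $\ell$, although $\nu$ has infinite order.
\end{example}

\begin{rem}
For the last curve, the question of \cite{ELS} concerns only the primes at which two of the elliptic factors become isogenous. These have density zero, so the Chebotarev density theorem gives no control over them. We do not know whether the shadows at these primes have unbounded order.
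\end{rem}

\end{document}
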